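# Reconstructing structural connectivity of oscillator networks from coincidences of states

Claude

*Autonomous unpublished manuscript*

**Abstract.** Phase-based reconstruction of oscillator networks, including the triplet analysis, assigns to absent links a strength of second order in the coupling. Weak direct links are therefore confused with indirect ones. We remove this floor for weakly coupled second-order oscillators, each observed through one coordinate. The idea is to compare states on the attractor that coincide in some of the nodes. For a class of oscillators that includes the van der Pol system, we prove that the invariant torus contains pairs of states differing in exactly one prescribed node. These pairs yield a model-free directional measure which vanishes for absent links and gives every existing link, however weak, with a small relative error. For a wider class, with coupling functions from a known finite-dimensional space, a record of bounded length determines all couplings exactly.

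## 1. Introduction

Which units of a system act directly on which others? This question arises whenever rhythms are recorded from interacting sources, such as brain regions or the heart and respiration [1]. Usually the system cannot be perturbed, and the answer has to come from its steady motion. The main difficulty is that an influence passed through an intermediate node looks much like a direct one.

For self-sustained oscillators, an established approach is to fit equations for the phases [2, 3]. Kralemann, Pikovsky and Rosenblum [4] improved it by fitting all triplets of nodes and keeping the smallest estimate for each link. In their simulations of van der Pol networks with coupling strength $\varepsilon$, existing links scale as $\varepsilon$ and absent ones as $\varepsilon^2$. The second-order terms belong to the phase dynamics itself [5, 6], so longer records do not remove them. The recent techniques [7, 8] also describe the phases only up to a remainder set by the overall coupling strength.

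In this paper we use the amplitudes as well as the phases, and replace the additive error of order $\varepsilon^2$ by a relative error. The directed graph is then recovered exactly, whatever the ratios of the link strengths. The results cover any number of nodes and any graph, and in particular the model equations of [4] at sufficiently weak coupling. They are proved analytically; we report no simulations.

## 2. Structural and effective connectivity

### 2.1. Direct and indirect links

Consider a chain $1\to2\to3$ with links of strength $\varepsilon$, and possibly a direct link $1\to3$ of strength $w$. The phase equation of node 3 depends on the phase $\varphi_1$ in two ways. The direct link gives a term of order $w$. In addition, node 1 modulates the amplitude of node 2, which gives a term of order $\varepsilon^2$. For $w\ll\varepsilon^2$ the second term masks the first.

Without assumptions on the oscillators, no method can resolve this. Let $\dot\varphi_1=\omega_1$, and let the amplitude deviation of node 2 obey $\dot r_2=-r_2+\varepsilon\cos\varphi_1$. On the attractor,

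$$r_2=\varepsilon h(\varphi_1),\qquad h(\varphi)=\frac{\cos\varphi+\omega_1\sin\varphi}{1+\omega_1^2}.$$

Forcing node 3 by $\varepsilon r_2$ or by $\varepsilon^2h(\varphi_1)$ then produces the same motion with different graphs. In this example the amplitude of node 2 responds to the force equally at all its phases. We shall show that a suitable dependence on the phase removes the ambiguity.

### 2.2. Model of the network

We consider $N\ge2$ oscillators

$$\ddot x_k=F_k(X_k)+u_k,\qquad X_k=(x_k,\dot x_k),\tag{1}$$

where the input $u_k$ is a function of the states of the other nodes. The signals $x_k(t)$ are observed, and the functions $F_k$ are unknown.

Fix real-analytic reference oscillators $\ddot x=F_k^0(x,\dot x)$. Each has a stable limit cycle $\gamma_k(\varphi)$ with frequency $\omega_k$ and Floquet exponent $-\kappa_k<0$. Near the cycle we write $X_k=\gamma_k(\varphi_k)+r_kv_k(\varphi_k)$, where $v_k$ is the periodic Floquet vector. The phase response $Z_k$ and the amplitude response $I_k$ (cf. [9]) are defined by

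$$(0,1)=Z_k(\varphi)\gamma_k'(\varphi)+I_k(\varphi)v_k(\varphi).\tag{2}$$

We use the following conditions.

- **(A)** No $I_k$ is a trigonometric polynomial.
- **(B)** Every $I_k$ has zero mean.

The frequencies are *non-resonant* if $m\cdot\omega\ne0$ for all non-zero integer vectors $m$. They are *Diophantine* if $|m\cdot\omega|\ge c|m|^{-\tau}$ for some $c,\tau>0$, which holds for almost all $\omega$.

A finite-dimensional space of functions, real-analytic near a cycle or a product of cycles, is *admissible* if none of its non-zero elements restricts there to a trigonometric polynomial of the phases. Constants are thus excluded; they can be absorbed in $F_k$.

Appendix A shows that van der Pol oscillators satisfy (A) and (B). It also shows that for them the polynomials of any bounded degree without constant term are admissible.

We call (1) an *$\varepsilon$-network* if $F_k-F_k^0$ and $u_k$ have $C^1$ norms at most $\varepsilon$ in fixed neighbourhoods of the cycles. The frequencies of the actual network may therefore vary in an open set. Below, $C$ denotes constants that depend only on the reference oscillators, their number, and the admissible spaces.

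In the coordinates $(\varphi,r)$, Eq. (1) reads

$$\dot\varphi_k=\omega_k+P_k+Z_k(\varphi_k,r_k)u_k,\qquad \dot r_k=-\kappa_kr_k+Q_k+I_k(\varphi_k,r_k)u_k.\tag{3}$$

The functions $Z_k,I_k$ reduce to those in (2) at $r_k=0$. The functions $P_k,Q_k$ of $(\varphi_k,r_k)$ are $O(r_k^2+\varepsilon)$, and their first derivatives are $O(|r_k|+\varepsilon)$.

For small $\varepsilon$ the product of the cycles persists as a nearby attracting invariant torus $M$, which is a $C^1$ graph $r=R(\varphi)$ [10]. At a point of $M$ where $|r_k|$ is maximal we have $\dot r_k=0$, so (3) gives $|r_k|\le C\varepsilon$ on $M$. All observed solutions are assumed to lie on $M$.

## 3. Structural connectivity from coincidences

### 3.1. Twin states

Let the coupling be pairwise,

$$u_k=\sum_{l\ne k}S_{kl}(X_l),\qquad S_{kl}\in V_l,\tag{4}$$

with admissible spaces $V_l$ that need not be known to the observer. The strength of the link $l\to k$ is

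$$w_{kl}=\max_{\gamma_l}S_{kl}-\min_{\gamma_l}S_{kl}.$$

This is a norm on $V_l$, so $w_{kl}=0$ exactly when the link is absent.

We call two states $X,\tilde X\in M$ *$l$-twins* if $X_j=\tilde X_j$ for all $j\ne l$. For $k\neq l$, define

$$\Lambda_{k\leftarrow l}=\max_{l\text{-twins}}\big|\ddot x_k(X)-\ddot x_k(\tilde X)\big|.\tag{5}$$

This definition involves only the observed signals. At twins, everything in (1) cancels except the direct link:

$$\ddot x_k(X)-\ddot x_k(\tilde X)=S_{kl}(X_l)-S_{kl}(\tilde X_l).\tag{6}$$

Hence an absent link gives zero at any coupling strength. The difficulty is to show that distinct twins exist. Node $l$ leaves a trace in the amplitude of every node it can reach, and all these traces must agree simultaneously.

**Theorem 1.** *Assume (A), (B) and Diophantine frequencies. For every $\delta\in(0,1)$ there is $\varepsilon_0>0$ such that every $\varepsilon_0$-network with inputs (4) satisfies*

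$$(1-\delta)\,w_{kl}\le\Lambda_{k\leftarrow l}\le(1+\delta)\,w_{kl}\qquad\text{for all }k\ne l.\tag{7}$$

The same $\varepsilon_0$ serves for all graphs, and no lower bound on the non-zero strengths is required. A link of strength $\varepsilon^{10}$ is thus distinguished from an absent one among links of strength $\varepsilon$.

The theorem also gives uniqueness. Any system of second-order equations, with arbitrary right-hand sides, that has the same solutions on $M$ must contain every link of (1). Otherwise its accelerations would agree at the corresponding twins.

### 3.2. Self-crossings

Suppose now that the input of node $k$ belongs to a known admissible space with basis $f_1,\dots,f_D$:

$$u_k=\sum_{q=1}^Dc_qf_q.$$

Each $f_q$ may depend on several of the other nodes, so non-pairwise coupling is allowed.

A *crossing* is a pair of times with $X_k(t)=X_k(\tilde t)$, that is, a self-intersection of the trajectory in the phase plane of node $k$. At a crossing the unknown $F_k$ cancels:

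$$\ddot x_k(t)-\ddot x_k(\tilde t)=\sum_qc_q\,\big[f_q(X(t))-f_q(X(\tilde t))\big].\tag{8}$$

**Theorem 2.** *Assume (A) and non-resonant frequencies. There are $\varepsilon_0,T_0,C>0$ with the following property. For every $\varepsilon_0$-network with such an input, every solution on $M$ has $D$ crossings in $[0,T_0]$ for which the matrix of (8) has an inverse of norm at most $C$.*

Thus a record of length $T_0$ determines the input exactly. This length does not grow as the links become weaker. Neither (B) nor any assumption on the long-time motion on $M$ is needed.

## 4. Connectivity from data

### 4.1. Twin analysis

A finite record contains only approximate twins. Regard each state together with its accelerations as one point, and use the maximum norm. Let $\mathcal R$ be a finite set of measured points. Suppose that each of them is within $\zeta$ of a true point of $M$, and that each true point is within $\eta\ge\zeta$ of $\mathcal R$.

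Let $L$ be any upper bound for the Lipschitz constant of $F_k+\sum_{j\ne k,l}S_{kj}$. We define

$$\hat\Lambda_{k\leftarrow l}=\max_{\text{pairs in }\mathcal R}\Big[\,|\ddot x_k-\ddot{\tilde x}_k|-L\max_{j\ne l}|X_j-\tilde X_j|-2(1+L)\zeta\,\Big]_+,$$

where $[\cdot]_+$ is the positive part. Under the assumptions of Theorem 1, with $\varepsilon_0$ decreased if necessary,

$$(1-\delta)w_{kl}-4(1+L)\eta\le\hat\Lambda_{k\leftarrow l}\le(1+\delta)w_{kl}.\tag{9}$$

For the upper bound, replace the measured points by nearby true ones. This changes the bracket by at most $2(1+L)\zeta$, and the Lipschitz term absorbs all contributions except that of $S_{kl}$. For the lower bound, take the measured points nearest to the twins that attain (5).

Hence there are no false links for any record length. An existing link is detected once $4(1+L)\eta<(1-\delta)w_{kl}$.

For exact data along an orbit dense in $M$, one can make $\eta$ arbitrarily small by increasing the record length $T$. Direct filling of an $N$-dimensional torus is slow, but for smooth Diophantine motion it can be avoided. Appendix B constructs from the record a set $\mathcal R$ with $\zeta=\eta=T^{-q}$, for any prescribed $q$ and all sufficiently large $T$.

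### 4.2. Crossing analysis

Let the signals and their first two derivatives be known on $[0,T_0]$ with error at most $\zeta$. Keep all pairs of times at which the measured states of node $k$ are within $2\zeta$. Choose $\hat c$ to minimize the largest residual in (8) over these pairs.

The true coefficients have residual at most $C\zeta$, and so does $\hat c$. The crossings of Theorem 2 are among the retained pairs, and their matrix is measured with error at most $C\zeta$. For small $\zeta$ it follows that

$$|\hat c-c|\le C\zeta.\tag{10}$$

The error is set by the measurement alone and contains no term depending on the other links.

## 5. Amplitude response of a node

We first prepare two tools, omitting the node index. For a function $g$ on $(-\infty,0]$, put

$$(Kg)(\psi)=\int_0^\infty e^{-\kappa s}I(\psi-\omega s)\,g(-s)\,ds.$$

This is the standard first-order amplitude (see, e.g., [7]) of an oscillator that has received the force $g$ and is now at phase $\psi$.

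**Lemma 1.** *Let $h\not\equiv0$ be real-analytic on $[0,\infty)$, with each derivative bounded. Its Laplace transform $\hat h$ has finitely many zeros on the line $\operatorname{Re}\lambda=\kappa$. If (A) holds and $g(-s)=h(s)$, then $Kg$ is a non-constant analytic function. Under (B) it has zero mean.*

*Proof.* Let $h^{(q)}(0)$ be the first non-zero derivative. Integration by parts gives, on the line,

$$\hat h(\lambda)=h^{(q)}(0)\lambda^{-q-1}+O(|\lambda|^{-q-2}).$$

Thus the zeros on the line form a bounded set, which is finite by analyticity. The Fourier coefficients of $Kg$ are $I_n\hat h(\kappa+\mathrm in\omega)$, where $I_n$ are those of $I$. The remaining claims follow. ∎

Next we compare two solutions. Fix $0<\sigma<\min_k\kappa_k$ and write $\|g\|=\sup_{t\le0}e^{\sigma t}|g(t)|$.

**Lemma 2.** *Take two solutions on $M$ for which a given node has the same phase $\psi$ at $t=0$. Let $\xi$, $\rho$ and $g$ be the differences of its phase, amplitude and input, with $\xi$ continuous and $\xi(0)=0$.*

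*(i) For small $\varepsilon$, $\ \|\xi\|+\|\rho\|\le C\|g\|$.*

*(ii) Consider a sequence of networks and solutions with $\varepsilon\to0$ and with phases tending to $\psi$. Let $W>0$ be numbers such that $\|g\|/W$ is bounded and $g/W\to g^0$ pointwise. Then $\xi/W$ and $\rho/W$ converge pointwise to*

$$\xi^0(t)=\int_0^tZ(\psi+\omega s)g^0(s)\,ds,\qquad \rho^0(t)=\int_{-\infty}^te^{-\kappa(t-s)}I(\psi+\omega s)g^0(s)\,ds.\tag{11}$$

*In particular, $\rho^0(0)=(Kg^0)(\psi)$.*

*Proof.* Subtract the two copies of (3) and use $|r|,|u|\le C\varepsilon$. This gives

$$\dot\xi=Z(\varphi,r)g+E_1,\qquad\dot\rho=-\kappa\rho+I(\varphi,r)g+E_2,\qquad|E_{1,2}|\le C\varepsilon(|\xi|+|\rho|).$$

The norms of $\xi$ and $\rho$ are finite, because $\xi$ grows at most linearly and $\rho$ is bounded. Integrate the first equation from $0$ and the second from $-\infty$. These operations have norms at most $1/\sigma$ and $1/(\kappa-\sigma)$. Hence

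$$\|\xi\|+\|\rho\|\le C\|g\|+C\varepsilon(\|\xi\|+\|\rho\|),$$

which proves (i).

In (ii), part (i) gives $\|E_{1,2}\|/W\to0$. Also $\varphi(t)\to\psi+\omega t$ and $r\to0$. Dominated convergence in the two integrals yields (11). ∎

The error in this lemma is relative to the difference of the inputs. This is what allows arbitrarily weak links.

## 6. Existence of twins

### 6.1. Three oscillators

We illustrate the construction on the chain $1\to2\to3$, with $l=1$. Choose two different phases of node 1, and give nodes 2 and 3 the same phases $\psi_2,\psi_3$ in both states.

To leading order, the amplitude mismatch of node 2 is $(Kg)(\psi_2)$, where $g$ is the difference of its inputs. By Lemma 1 it changes sign, so it can be removed by the choice of $\psi_2$. The two past trajectories of node 2 still differ, and this causes a smaller mismatch of node 3. That mismatch is removed by the choice of $\psi_3$.

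In general there are $N-1$ mismatches and $N-1$ free phases. The proof must also handle feedback, very unequal strengths, and possible cancellation between different paths.

### 6.2. Arbitrary networks

The following lemma will exclude cancellation. For $\lambda\in\mathrm i\mathbb R\setminus\mathrm i\omega\mathbb Z$, let $A_\lambda,B_\lambda$ be the periodic solutions of

$$\omega A_\lambda'+\lambda A_\lambda=Z,\qquad\omega B_\lambda'+(\lambda+\kappa)B_\lambda=I.\tag{12}$$

They describe the response of the phase and the amplitude to the force $e^{\lambda t}$.

**Lemma 3.** *Assume (A). Let $\alpha,\beta$ be real-analytic periodic functions, where $\alpha\not\equiv0$ has zero mean. Then $\alpha A_\lambda+\beta B_\lambda$ is constant for at most three values of $\lambda$.*

*Proof.* Suppose that $\alpha A_\lambda+\beta B_\lambda=c$.

If $\beta\equiv0$, then $c=0$ because $\alpha$ has a zero. Hence $A_\lambda\equiv0$ and $Z\equiv0$. This is impossible: at a turning point of $x$, the vector $\gamma'$ is parallel to $(0,1)$, so $Z\ne0$ there by (2).

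Let $\beta\not\equiv0$. Differentiating and using (12), we obtain

$$\omega\alpha'A_\lambda+(\omega\beta'-\kappa\beta)B_\lambda=\lambda c-\alpha Z-\beta I.$$

Elimination of $A_\lambda$ gives

$$G\,B_\lambda=\lambda c\,\alpha-\omega c\,\alpha'-\alpha(\alpha Z+\beta I),\qquad G=\alpha(\omega\beta'-\kappa\beta)-\omega\alpha'\beta.$$

If $G\equiv0$, then $\beta$ is a non-zero multiple of $\alpha e^{\kappa\varphi/\omega}$, which contradicts periodicity. Thus $G\not\equiv0$, and $GB_\lambda$ lies in a fixed space of dimension at most three.

The functions $B_\lambda$ for distinct $\lambda$ are linearly independent. Indeed, a linear relation with coefficients $a_q$ gives $\sum_qa_q/(\lambda_q+\kappa+\mathrm in\omega)=0$ whenever $I_n\ne0$. By (A), this rational function of $n$ has infinitely many zeros, so all $a_q$ vanish. The claim follows. ∎

**Proposition.** *Under the assumptions of Theorem 1, fix $l$ and phases $a,\tilde a$ with $(a-\tilde a)/2\pi$ irrational. For all sufficiently small $\varepsilon$, every $\varepsilon$-network with inputs (4) has $l$-twins with $\varphi_l=a$ and $\tilde\varphi_l=\tilde a$.*

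*Proof.* Suppose there is a sequence of networks without such twins, with $\varepsilon\to0$.

For $\psi=(\psi_j)_{j\ne l}$, take the two solutions on $M$ whose phases at $t=0$ are $\psi_j$ for $j\ne l$, and $a$ or $\tilde a$ for node $l$. Define $\xi_j,\rho_j,g_j$ as in Lemma 2. We shall find $\psi$ such that $\rho_j(0)=0$ for all $j\ne l$.

*Step 1: size of the differences.* Let $W_j$ be the largest product of strengths along a directed path from $l$ to $j$. Put $W_l=1$, and $W_j=0$ if there is no such path. Set $y_j=\|\xi_j\|+\|\rho_j\|$ for $j\ne l$, and $y_l=1$.

The $C^1$ norm of $S_{ji}$ is at most $Cw_{ji}$. Lemma 2(i) therefore gives

$$y_j\le C\max_iw_{ji}y_i\qquad(j\ne l).$$

Starting from a node with $y_j>0$, pass repeatedly to a maximizing index. Since $Cw_{ji}<1$, the values of $y$ strictly increase, and no node is repeated. We thus reach $l$ in at most $N-1$ steps. Consequently

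$$y_j\le CW_j,\tag{13}$$

uniformly in $\psi$. Nodes with $W_j=0$ coincide automatically. We fix their phases and disregard them below.

*Step 2: dominant links.* For $j\ne l$, the numbers $b_{ji}=w_{ji}W_i/W_j$ lie in $[0,1]$, and $\max_ib_{ji}=1$. Pass to a subsequence along which:

- the graph and the ordering of the nodes by decreasing $W_j$ are fixed;
- every $b_{ji}$ converges to a limit $b_{ji}^0$;
- for every existing link, $S_{ji}/w_{ji}$ converges to some $S_{ji}^0\in V_i$ of strength one.

Call a link *dominant* if $b_{ji}^0>0$. Each node $j\ne l$ has a dominant incoming link. For such a link $W_j/W_i=w_{ji}/b_{ji}\to0$, so $i$ precedes $j$ in the ordering. Node $l$ comes first.

By (13), $\|g_j\|/W_j$ is bounded, and the contribution of non-dominant links to it tends to zero. Apply Lemma 2(ii) to the nodes in order. We obtain $g_j/W_j\to g_j^0$, where

$$g_j^0(t)=b_{jl}^0\big[S_{jl}^0(\gamma_l(a+\omega_lt))-S_{jl}^0(\gamma_l(\tilde a+\omega_lt))\big]+\sum_{i\ne l}b_{ji}^0\big[\alpha_{ji}\xi_i^0+\beta_{ji}\rho_i^0\big].\tag{14}$$

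Only dominant links are included here. The functions $\alpha_{ji}=\nabla S_{ji}^0\cdot\gamma_i'$ and $\beta_{ji}=\nabla S_{ji}^0\cdot v_i$ are evaluated at the phase $\psi_i+\omega_it$. The functions $\xi_i^0,\rho_i^0$ are given by (11).

Thus $g_j^0$ depends only on the phases of the nodes preceding $j$, and

$$\rho_j(0)/W_j\to H_j(\psi):=(K_jg_j^0)(\psi_j).\tag{15}$$

This holds along every convergent sequence of vectors $\psi$. The convergence is therefore uniform, and $H_j$ is continuous.

*Step 3: absence of cancellation.* We claim that, for every $\psi$,

$$g_j^0(t)=\sum_{m\ne0}g_{j,m}e^{\lambda_mt},\qquad\lambda_m=\mathrm i\,m\cdot\omega,$$

where $m$ is supported on the nodes preceding $j$. Moreover, the coefficients decay exponentially, and infinitely many of them are non-zero. We argue by induction along the ordering.

If $l\to j$ is dominant, the first bracket in (14) has these properties. This follows from admissibility and from $e^{\mathrm ina}\ne e^{\mathrm in\tilde a}$ for $n\ne0$.

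For a dominant link from $i\ne l$, Eqs. (11) and (12) show that the corresponding bracket equals

$$\text{const}\cdot\alpha_{ji}(\psi_i+\omega_it)+\sum_{m\ne0}g_{i,m}e^{\lambda_mt}\big(\alpha_{ji}A_{\lambda_m}+\beta_{ji}B_{\lambda_m}\big)(\psi_i+\omega_it).\tag{16}$$

Here $m_i=0$, and $A,B$ refer to node $i$. The Diophantine condition controls the divisors $\lambda_m+\mathrm in\omega_i$, so the coefficients in (16) decay exponentially. There is no constant term, because $\alpha_{ji}$ has zero mean and $m\ne0$.

By admissibility $\alpha_{ji}\not\equiv0$. Lemma 3 now shows that, for all but three of the $m$ with $g_{i,m}\ne0$, expression (16) contains a frequency $m\cdot\omega+n\omega_i$ with $n\ne0$. All these frequencies are distinct.

Let $i$ be the last node with a dominant link to $j$. If $i=l$, only the first bracket of (14) is present. Otherwise, no other bracket contains a frequency involving $\omega_i$, so the frequencies just found cannot cancel. This proves the claim.

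By Lemma 1, for any fixed phases of the preceding nodes, $H_j$ is a non-constant analytic function of $\psi_j$ with zero mean. It therefore has an isolated zero at which it changes sign.

*Step 4: simultaneous matching.* Choose such zeros $\psi_j^*$ successively, in the order of the nodes. Then choose closed intervals $J_j$ around them in the reverse order, as follows.

At the two ends of $J_j$, require $H_j$ to have strictly opposite signs when the preceding phases equal $\psi_i^*$. By continuity, the signs persist when those phases vary in sufficiently small neighbourhoods. Choose the intervals of the preceding nodes inside these neighbourhoods.

Each $H_j$ then has strictly opposite signs on the two $j$-faces of the box $\prod_jJ_j$. By (15), the same holds for the continuous function $\psi\mapsto\rho_j(0)$, far enough along the sequence.

The Poincaré–Miranda theorem [11] states that a continuous map on a box has a zero if each component has opposite signs on the corresponding pair of faces. Hence all $\rho_j(0)$ vanish at some $\psi$. This gives the required twins, a contradiction. ∎

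*Proof of Theorem 1.* Since $|r_l|\le C\varepsilon$, Eq. (6) gives $\Lambda_{k\leftarrow l}\le(1+C\varepsilon)w_{kl}$.

Suppose that the lower bound in (7) fails along a sequence with $\varepsilon\to0$. Then $w_{kl}>0$. Passing to a subsequence, we may fix $k,l$ and assume that $S_{kl}/w_{kl}\to S^0$, where $S^0$ has strength one. Choose $a,\tilde a$ with $(a-\tilde a)/2\pi$ irrational and

$$S^0(\gamma_l(a))-S^0(\gamma_l(\tilde a))>1-\delta/2.$$

The Proposition supplies twins with these phases. By (6), eventually $\Lambda_{k\leftarrow l}>(1-\delta)w_{kl}$, a contradiction. ∎

## 7. Existence of independent crossings

We now prove Theorem 2. Suppose it fails. Then there is a sequence of networks and solutions with $\varepsilon\to0$ that violates it for values of $T_0$ and $C$ tending to infinity.

Pass to a subsequence along which the initial phases converge. Assume first that $c\ne0$ throughout and that $c/|c|$ converges.

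Let $\theta\in\mathbb T^{N-1}$ and $\varpi$ denote the phases and frequencies of the nodes other than $k$. We omit the index $k$. Let $f(\theta)$ be the vector of the $f_q$ on the product of the cycles, and let $S(\theta)$ be the limit of $c\cdot f(\theta)/|c|$. By admissibility, $S$ has infinitely many non-zero Fourier coefficients. Put

$$U(\psi,\theta)=\int_0^\infty e^{-\kappa s}I(\psi-\omega s)S(\theta-\varpi s)\,ds,\qquad d(\psi,\theta,\tilde\theta)=U(\psi,\theta)-U(\psi,\tilde\theta).$$

Along the uncoupled flow,

$$\dot d=-\kappa d+I(\psi)\,[S(\theta)-S(\tilde\theta)].\tag{17}$$

*Step 1: a change of sign.* Choose $\Delta$ with $S(\cdot+\Delta)\not\equiv S$. The function $d(\psi,\theta,\theta+\Delta)$ has zero mean over $(\psi,\theta)$. By continuity, its mean over $\psi$ vanishes at some $\theta$.

The line $\theta+\varpi t$ is dense in the torus, so $S(\theta+\varpi t)-S(\theta+\Delta+\varpi t)\not\equiv0$. By Lemma 1, $d(\cdot,\theta,\theta+\Delta)$ is non-constant, and hence takes both signs. The same is true of $d(\cdot,\theta,\tilde\theta)$ for all pairs in a non-empty open set $O$.

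*Step 2: transversality.* The function $I$ has finitely many zeros $\psi_0$. For each of them, the Fourier coefficients of $U(\psi_0,\cdot)$ are $S_m\hat h(\kappa+\mathrm i\,m\cdot\varpi)$, where $h(s)=I(\psi_0-\omega s)$. The arguments are distinct for distinct $m$, so Lemma 1 shows that $U(\psi_0,\cdot)$ is non-constant.

Remove from $O$ the pairs with $S(\theta)=S(\tilde\theta)$, and those with $d(\psi_0,\theta,\tilde\theta)=0$ for some $\psi_0$. These are proper analytic subsets, so a non-empty open set $O'$ remains. For every pair in $O'$ there is a phase $\psi$ with $d=0$. By (17), $\dot d\ne0$ there.

*Step 3: independence.* The vectors $f(\theta)-f(\tilde\theta)$ with $(\theta,\tilde\theta)\in O'$ span $\mathbb R^D$. Otherwise a non-zero element of the admissible space would be constant on an open subset of $\mathbb T^{N-1}$, and hence everywhere.

We thus obtain $D$ points $(\psi,\theta,\tilde\theta)$ at which $d$ has a transversal zero and these vectors are independent. Through each point take a short segment of the flow with opposite signs of $d$ at its ends. Take the segments so short that any choice of one point near each segment gives a matrix with a uniformly bounded inverse.

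*Step 4: occurrence in the record.* In the limiting solution, compare the times $t$ and $t+2\pi n/\omega$, for $t\ge0$ and $n\in\mathbb N$. By non-resonance and Kronecker's theorem, the resulting triples $(\psi,\theta,\tilde\theta)$ are dense in $\mathbb T^{2N-1}$. Hence each segment is approximated, as closely as we wish, on some time interval and with some fixed $n$. All these times lie in one bounded interval.

In the actual network, let $\tilde t(t)$ be the time at which $\varphi_k$ has advanced by $2\pi n$ after time $t$. It is continuous in $t$ and tends to $t+2\pi n/\omega$. Apply Lemma 2(ii), with $W=|c|$, to the two time shifts of the solution. This gives

$$\big[r_k(t)-r_k(\tilde t(t))\big]/|c|\to d.$$

Far enough along the sequence, the left side changes sign on each of the $D$ intervals. Its zeros are crossings, and their matrix has a uniformly bounded inverse. This is a contradiction.

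Finally, suppose that $c=0$ along a subsequence. Lemma 2(i) then shows that every pair $(t,\tilde t(t))$ is a crossing. The same intervals, constructed with any non-zero $S$ from the admissible space, give the required matrix. ∎

## 8. Discussion

### 8.1. Relation to other techniques

The closest earlier work is [4], whose measure separates existing and absent links by one order in $\varepsilon$ in simulations. The role of higher-order terms in such reconstructions is studied in [5, 6]. Matsuki, Kobayashi and Kori [7] derive a stroboscopic phase map that is insensitive to the choice of phase, with a remainder $O(\varepsilon^2)$. Dönmez and Rink [8] prove error bounds for the resonant normal form. Their first-order coefficients have error of order $\sqrt\varepsilon$ relative to the overall coupling, and they do not aim to recover non-resonant terms. Bounds (7), (9) and (10) concern the structural links themselves and have no such floor.

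Phase-amplitude models have been fitted to data in [12], and model-free regression on node states is used in [13]. If a finite basis for $F_k$ is also known, ordinary regression can be exact as well; our results need no such basis. Cross mapping [14] responds to indirect influence too [15], and partial cross mapping [16] is designed to suppress it.

The idea of cancelling an unknown function by comparing times at which its argument nearly repeats is not ours. It was used for network reconstruction by Sysoev and co-workers [17], including generalized van der Pol ensembles [18], and by Pikovsky [19]. The statistic in Section 4.1 is a variant of the Lipschitz test for relevant inputs [20], and the word "twin" is borrowed from recurrence analysis [21].

What is new here, to our knowledge, is the proof that the attractor contains the required coincidences, uniformly over all graphs and all ratios of link strengths.

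### 8.2. Conclusions

We have shown that, for a class containing weakly coupled van der Pol networks, the steady motion determines the direct links exactly. Twins give a model-free measure with a purely relative error. Crossings give the coupling coefficients from a record of bounded length. Neither technique requires transients, noise or stimulation.

The assumptions are narrower than those under which a phase model can be fitted. Each node must obey a second-order equation in its observed coordinate, with additive input, and all nodes must be observed. The twin analysis also needs (B) and data that determine the whole torus. Resolving a link of strength $w$ requires the signals and two derivatives with an error small compared with $w$.

The constants $\varepsilon_0$ and $T_0$ come from compactness arguments and depend on $N$ and on the oscillators. We therefore do not claim that the particular coupling values simulated in [4] lie below $\varepsilon_0$. Explicit estimates of these constants and the treatment of dynamical noise remain open.

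## Appendix A. Van der Pol oscillators

Consider

$$\ddot x+p(x)\dot x+\Omega^2(x-x_*)=0,\qquad p(x)=\mu(x^2-1),\quad\mu>0,\quad|x_*|<1,$$

and suppose it has a hyperbolic stable cycle. This is classical for the van der Pol equation, $x_*=0$, and hence holds for small $|x_*|$.

Odani [22] proved that $\ddot x+f(x)\dot x+g(x)=0$ has no algebraic solution curves if $f,g$ are non-zero polynomials, $\deg f\ge\deg g$, and $g/f$ is non-constant. Thus no non-zero polynomial vanishes on our cycle.

**Condition (A).** By (2), $I=\det(\gamma',(0,1))/\det(\gamma',v)$. Liouville's formula shows that $\kappa$ is the time average of $p$ and that, up to a constant factor,

$$J:=e^{\kappa t}I=\dot x\,e^{\int_0^tp\,dt'}.\tag{18}$$

Differentiation gives

$$\dot J=-\Omega^2(x-x_*)e^{\int_0^tp\,dt'},\qquad\ddot J=p\dot J-\Omega^2J.$$

Suppose that $I$ is a trigonometric polynomial. Then $\dot J/J$ and $p(x)=(\ddot J+\Omega^2J)/\dot J$ are rational functions of $z=e^{\mathrm i\omega t}$. Both $x$ and $\dot x=-\Omega^2(x-x_*)J/\dot J$ are therefore algebraic over $\mathbb C(z)$. They must satisfy a polynomial relation, which contradicts Odani's theorem.

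**Condition (B).** For $x_*=0$, a shift by half a period reverses $x$ and preserves $p$. By (18) it reverses $I$, so $I$ has zero mean. The same symmetry gives (B) for any odd $F^0$ with a symmetric cycle.

**Admissibility.** Let $S(x,\dot x)$ be a polynomial that restricts to a trigonometric polynomial of degree at most $n$ on the cycle. Let $\mathcal L$ denote differentiation along the vector field. The polynomial

$$\mathcal L\prod_{q=1}^n(\mathcal L^2+q^2\omega^2)\,S$$

vanishes on the cycle, and hence identically. Thus $S$ is periodic along every trajectory. The equilibrium $(x_*,0)$ is a source, so all nearby trajectories tend to it as $t\to-\infty$. A periodic function with a limit is constant. Therefore $S$ is constant near the equilibrium, and hence everywhere.

For a polynomial in the states of several nodes, fix all nodes but one on their cycles and apply this argument. Each partial derivative then vanishes on the product of the cycles. Applying Odani's theorem to one factor at a time shows that it vanishes identically.

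**Frequencies.** For $x_*=0$ and fixed $\mu$, the frequency $\omega_k$ is a non-constant analytic function of $\Omega_k$. The Diophantine condition thus holds for almost all $(\Omega_1,\dots,\Omega_N)$.

## Appendix B. Effect of the length of the record

Let the right-hand sides of (1) be smooth. Suppose that $X(t)=Y(\nu t)$, where $Y:\mathbb T^N\to M$ is a smooth diffeomorphism and the vector $\nu$ of mean frequencies is Diophantine with exponent $\tau$. We assume an exact record on $[0,T]$ and use weighted averaging, as in [23].

Take a smooth function $\chi$ supported in $(0,1)$ with integral one, and put

$$\langle h\rangle=\frac1T\int_0^T\chi(t/T)h(t)\,dt.$$

Integration by parts gives $|\langle e^{\mathrm i\Omega t}\rangle|\le C_q(T|\Omega|)^{-q}$ for every $q$. For a smooth function $H$ on the torus, $\langle H(\nu t)\rangle$ therefore equals its mean up to $O(T^{-q})$, for every $q$.

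Apply this to the rate of any smooth angle variable of $X_k$ that gains $2\pi$ per revolution. We obtain an estimate $\hat\nu=\nu+O(T^{-q})$.

Now let $H(\nu t)$ be one of $x_k,\dot x_k,\ddot x_k$. For $|m|\le n_T=T^{1/(2\tau)}$, estimate its Fourier coefficient by

$$\hat H_m=\big\langle H(\nu t)e^{-\mathrm i\,m\cdot\hat\nu t}\big\rangle.$$

There are three sources of error.

1. Replacing $\nu$ by $\hat\nu$ costs $O(n_TT|\hat\nu-\nu|)$.
2. For $m'\ne m$ with $|m'|\le2n_T$, the product $T|(m'-m)\cdot\nu|$ is at least a constant times $T^{1/2}$. These harmonics contribute $O(T^{-q/2})$.
3. The remaining harmonics contribute $O(n_T^{-q})$, by smoothness.

There are $O(n_T^N)$ estimated coefficients, and truncation costs $O(n_T^{-q})$. Since $q$ is arbitrary, the reconstructed series converges uniformly to $H$ faster than any power of $T$.

Evaluating these series on a sufficiently fine grid gives a set $\mathcal R$ with $\zeta=\eta=T^{-q}$ for all $T\ge T_q$. The time $T_q$ depends on the Diophantine constants and on bounds for finitely many derivatives of the motion. By (9), the resulting graph has no false links and contains every link with

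$$w_{kl}>\frac{4(1+L)}{1-\delta}\,T^{-q}.$$
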